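\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\begin{document}

\title{Excess voltage noise at all frequencies\\
in current-biased Josephson junctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study classical overdamped Josephson junctions and their series arrays at
arbitrary bias and temperature, and compare the measurable voltage spectrum
with the generalized resistance. It is proved that under any nonzero bias the
spectrum exceeds its fluctuation-dissipation value at every frequency. The
excess is written exactly as a sum of squares, and is bounded below by an
explicit multiple of the dissipated power. The result depends on the
sinusoidal current-phase relation: we construct a symmetric potential with
three harmonics for which the zero-frequency excess is negative, which
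disproves a conjecture of Sasaki and Amari. Consequences for noise
measurements are also discussed.
\end{abstract}

\maketitle

The voltage spectrum $S_v(\omega)$ and the generalized resistance
$\chi(\omega)$ of an unbiased Josephson junction obey the
fluctuation-dissipation (FD) theorem, $S_v=2T\,\re\chi$. A bias current drives
the junction out of equilibrium and mixes noise between different
frequencies~\cite{LS}. For this situation Choi, Choi, and Lee~\cite{CCL}
obtained an FD relation containing a modified correlation function, and argued
that the ordinary theorem returns at long times. Later work has clarified the
status of the measurable difference
\begin{equation}
\Delta(\omega)\equiv S_v(\omega)-2T\,\re\chi(\omega).
\end{equation}
Its frequency integral is fixed by the dissipation~\cite{HS}, and it can be
expressed through the local mean velocity~\cite{SS}. Recent results bound the
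spectrum by the squared modulus of the response~\cite{Dechant}, reconstruct it
from local responses~\cite{Kwon}, and limit the magnitude of FD violations in
jump processes~\cite{Gu}. None of these fixes the sign of $\Delta$ at each
frequency. Even at $\omega=0$, where $\Delta\ge0$ says that the diffusion
coefficient is at least $T$ times the differential mobility, we know only of
numerical evidence and limiting cases~\cite{Reimann,SA}. On such grounds Sasaki
and Amari~\cite{SA} conjectured that $\Delta(0)\ge0$ for every symmetric
periodic potential. Here we prove that $\Delta(\omega)$ is strictly positive
for the biased resistively shunted junction (RSJ), at all frequencies and
temperatures, and show that the conjecture for general symmetric potentials is
false.

Let $I_J$ be the critical current and $R_s$ the shunt resistance, and let the
capacitance be negligible. We measure current in units of $I_J$, voltage in
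$R_sI_J$, time in $\hbar/2|e|R_sI_J$, and the temperature $T>0$ in
$\hbar I_J/2|e|k_B$. The phase difference then obeys
\begin{equation}
v\equiv\dot\phi=F(\phi)+\zeta(t),\qquad F=I-U'(\phi),\qquad
\langle\zeta(t)\zeta(t')\rangle=2T\delta(t-t'),
\label{model}
\end{equation}
with Gaussian noise $\zeta$ and, for the RSJ, $U=-\cos\phi$. Write
$\ell(\phi,\phi')\in[0,2\pi)$ for $\phi'-\phi$ modulo $2\pi$, and introduce the
normalized density
\begin{equation}
\Pi(\phi,\phi')=\mathcal Z^{-1}
\exp\{[U(\phi')-U(\phi)-I\ell(\phi,\phi')]/T\}.
\label{Pi}
\end{equation}
The stationary distribution is $P(\phi)=\int d\phi'\,\Pi$, and the dc voltage
$\bar v$ satisfies~\cite{AH,Risken}
\begin{equation}
FP-TP'=\frac{\bar v}{2\pi},\qquad
\bar v=\frac{2\pi T}{\mathcal Z}\left(1-e^{-2\pi I/T}\right).
\label{dc}
\end{equation}
The dissipated power $I\bar v$ is thus positive whenever $I\ne0$. We define
$S_v$ and $\chi$ as the Fourier transforms of
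$C_v(t)=\langle v(t)v(0)\rangle-\bar v^2$ and of
$G(t)=\delta\langle v(t)\rangle/\delta I(0)$. Our main result is that the RSJ
obeys
\begin{equation}
S_v(\omega)-2T\,\re\chi(\omega)\;\ge\;
\frac{T\,I\bar v}{3\left[(|I|+|\omega|)^2+(T+\frac12)^2\right]^2}
\label{main}
\end{equation}
for all real $I$ and $\omega$ and all $T>0$.

We begin by expressing $\Delta$ through a relaxation function. This step holds
for any smooth periodic $U$, and is a form of the relation of Speck and
Seifert~\cite{SS}. Let $L=F\partial_\phi+T\partial_\phi^2$ and
$f_t=e^{tL}F-\bar v$. The singular parts $\delta(t)$ of $G$ and $2T\delta(t)$
of $C_v$ cancel in $\Delta$. For $t>0$ we have $G(t)=\int d\phi\,Pf_t'$, and
Gaussian integration by parts gives $\langle v(t)\zeta(0)\rangle=2TG(t)$.
Hence $C_v(t)=\int d\phi\,PFf_t+2TG(t)$. Inserting $PF$ from Eq.~(\ref{dc})
and integrating by parts, we find $C_v=TG+\bar vg$, so that
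\begin{equation}
\Delta(\omega)=2\bar v\int_0^\infty dt\,g(t)\cos\omega t,\qquad
g(t)\equiv\int_0^{2\pi}\frac{d\phi}{2\pi}\,f_t(\phi).
\label{relax}
\end{equation}
Here $\bar v+g(t)$ is the mean voltage of a junction whose phase is uniformly
distributed at $t=0$. As for any nondegenerate diffusion on a circle, the
phase distribution and all its derivatives relax exponentially. In particular
$\Delta$ is continuous and even in $\omega$. For the RSJ it is also even in
$I$, by the reflection $\phi\to-\phi$. It therefore suffices to prove
Eq.~(\ref{main}) for $I>0$ and $\omega>0$.

For the RSJ we use the standard moment hierarchy~\cite{Risken,Coffey}. With
the uniform initial distribution, the moments
$q_n(t)=\langle e^{in(\pi/2-\phi)}\rangle$ satisfy
\begin{equation}
\dot q_n=-(inI+Tn^2)q_n+\frac{in}{2}(q_{n-1}+q_{n+1}),\qquad
q_n(0)=\delta_{n0},
\label{moments}
\end{equation}
and $g=I-\bar v-\re q_1$. Put $\psi_0=1$ and
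$\psi_n(\omega)=\int_0^\infty dt\,e^{-i\omega t}\dot q_n$ for $n\ge1$. These
are Fourier coefficients of a smooth function of $\phi$, so they decay faster
than any power of $n$. Equation~(\ref{moments}) gives
\begin{equation}
\psi_{n-1}+\psi_{n+1}=2\left(I+\frac{\omega}{n}-iTn\right)\psi_n
\qquad(n\ge1).
\label{rec}
\end{equation}
We write $\psi_n$ for $\psi_n(\omega)$ and $\eta_n$ for $\psi_n(-\omega)$. An
integration by parts turns Eq.~(\ref{relax}) into
\begin{equation}
\Delta(\omega)=\frac{2\bar v}{\omega}\int_0^\infty dt\,\sin\omega t\;\re\dot q_1
=\frac{\bar v}{\omega}\,\im(\eta_1-\psi_1).
\label{diff}
\end{equation}
The sequence $\eta_n$ carries the resonances at the Josephson frequency and its
harmonics, and is hard to estimate. Our strategy is to prove monotonicity
properties of the nonresonant sequence $\psi_n$, and then to find an identity
in which $\eta_n$ enters only through squares.

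Define the real quantities $p_n=|\psi_n|^2$ and
$R_n+iJ_n=\psi_n\psi_{n-1}^*$, and let $E_n=I+\omega/n$. Multiplying
Eq.~(\ref{rec}) by $\psi_n^*$ and by $\psi_{n-1}^*-\psi_{n+1}^*$, we obtain
for $n\ge1$ the closed linear system
\begin{align}
R_n+R_{n+1}&=2E_np_n,\label{s1}\\
J_n-J_{n+1}&=2Tnp_n,\label{s2}\\
p_{n-1}-p_{n+1}&=2E_n(R_n-R_{n+1})+2Tn(J_n+J_{n+1}).\label{s3}
\end{align}
Equation~(\ref{s2}) gives $J_n=2T\sum_{k\ge n}kp_k$. This is strictly
positive, since otherwise Eq.~(\ref{rec}) would force $\psi_0=0$. Thus no
$\psi_n$ vanishes, and $r_n=\psi_n/\psi_{n-1}$ has positive imaginary part.
From $1/r_n=2(E_n-iTn)-r_{n+1}$ we get first $|r_n|\le1/(2Tn)$, and then
$|r_n|^{-2}=4T^2n^2[1+O(n^{-2})]$. The same reasoning applies to $\eta_n$.
Consequently the ratios
\begin{equation}
\rho_n\equiv|\eta_n|^2/p_n
\end{equation}
are bounded by some constant $\rho_{\max}$.

Up to a factor, the system (\ref{s1})--(\ref{s3}) has only one real solution
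that tends to zero as $n\to\infty$. To see this, note that a solution is
determined by $(p_0,p_1,R_1,J_1)$. Multiplying Eq.~(\ref{s3}) by $p_n$ and
using the other two equations shows that $p_{n-1}p_n-R_n^2-J_n^2$ is
independent of $n$. The solutions that tend to zero therefore form a linear
space on which $p_0p_1-R_1^2-J_1^2$ vanishes identically. Since this quadratic
form has signature $(1,3)$, the space is at most one-dimensional.

We now construct that solution as a positive combination of the binomial
coefficients
\begin{equation}
b_m(n)=\binom{2m}{m+n}\quad(m,n\ge0),\qquad
h_m(n)=\binom{2m-1}{m+n-1}\quad(m,n\ge1),
\end{equation}
which vanish for $n>m$. For $m,n\ge1$ they satisfy
\begin{gather}
h_m(n)+h_m(n+1)=b_m(n),\label{b1}\\
h_m(n)-h_m(n+1)=b_{m-1}(n-1)-b_{m-1}(n+1)=\frac nm\,b_m(n),\label{b2}\\
\frac1n\,b_m(n)=\sum_{j=1}^m\frac1j\binom{2m-2j}{m-j}b_j(n).\label{b3}
\end{gather}
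The first two lines follow from Pascal's rule and
$h_m(n)=(m+n)b_m(n)/(2m)$. For the third, split a simple walk of $2m$ steps
from $0$ to $2n$ at its first visit to $2n$, and use the fact that
$(n/j)\,b_j(n)$ walks arrive there for the first time at step
$2j$~\cite{Feller}. On sequences $c_1,c_2,\dots$ define the operators
\begin{equation}
(\mathcal Kc)_j=\frac1j\sum_{m\ge j}\binom{2m-2j}{m-j}c_m,\qquad
(\mathcal Mc)_j=jc_j,\qquad \mathcal E=I+\omega\mathcal K .
\end{equation}
By Eq.~(\ref{b3}), multiplying $\sum_mc_mb_m(n)$ by $E_n$ amounts, for
$n\ge1$, to replacing $c$ by $\mathcal Ec$. Now set
\begin{equation}
\begin{gathered}
p_n=\sum_{m\ge0}c_mb_m(n),\qquad
J_n=2T\sum_{m\ge1}mc_mh_m(n),\qquad R_n=IA_n+\omega B_n,\\
A_n=2\sum_{m\ge1}c_mh_m(n),\qquad
B_n=2\sum_{m\ge1}(\mathcal Kc)_mh_m(n).
\end{gathered}
\label{rep}
\end{equation}
Equations (\ref{b1}) and (\ref{b3}) give
\begin{equation}
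A_n+A_{n+1}=2p_n,\qquad B_n+B_{n+1}=2p_n/n,
\label{AB}
\end{equation}
so Eq.~(\ref{s1}) holds, while Eq.~(\ref{s2}) follows from Eq.~(\ref{b2}). By
Eq.~(\ref{b2}) again, each side of Eq.~(\ref{s3}) is a combination of the
functions $nb_m(n)$. The coefficients on the two sides agree if
\begin{equation}
c_{m-1}=4T^2m^2c_m+4m\,(\mathcal E\mathcal M^{-1}\mathcal Ec)_m
\qquad(m\ge1).
\label{crec}
\end{equation}

The right-hand side of Eq.~(\ref{crec}) involves only $c_m,c_{m+1},\dots$, and
its coefficients are nonnegative because $I$ and $\omega$ are positive. Take
$c_N>0$ and $c_m=0$ for $m>N$, solve for $m=N,\dots,1$, and normalize to
$c_0=1$. The result obeys $0\le c_m\le(2T)^{-2m}/(m!)^2$ for every $N$, so a
subsequence converges termwise as $N\to\infty$. The matrix elements of
$\mathcal K$ grow at most as $4^{m-j}$. By dominated convergence the limit
therefore solves Eq.~(\ref{crec}) for all $m$, and the series in
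Eq.~(\ref{rep}) converge and tend to zero as $n\to\infty$. By the uniqueness
proved above, the physical $p_n$, $R_n$, and $J_n$ are given by
Eq.~(\ref{rep}) after a positive rescaling of $c$, with all
$c_m\ge0$~\cite{note}.

The required monotonicity follows from this representation. Since $b_m(n)$ and
$h_m(n)$ are nonincreasing in $n$, so are $p_n$, $A_n$, and $B_n$.
Equation~(\ref{AB}) then implies
\begin{equation}
A_n\ge p_n>0,\qquad B_n\ge p_n/n>0.
\label{ABlow}
\end{equation}
Further, $J_n/(TA_n)$ is the mean of $m$ with the weights $c_mh_m(n)$. Passing
from $n$ to $n+1$ multiplies these weights by $(m-n)/(m+n)$. This factor
increases with $m$, so the mean cannot decrease. Combining this with the
monotonicity of $B_n$, we conclude that
\begin{equation}
\lambda_n\equiv\frac{J_n}{D_n},\quad D_n\equiv4I\omega A_nB_n,
\qquad\text{satisfy}\qquad
\frac{\lambda_{n+1}}{\lambda_n}\ge\frac{B_n}{B_{n+1}}\ge1 .
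\label{mono}
\end{equation}

We can now compare $\eta_n$ with $\psi_n$, by an argument in the spirit of
Picone's identity in Sturm theory. Let $Z_n=IA_n-\omega B_n+iJ_n$. From
$R_n^2+J_n^2=p_{n-1}p_n$ and Eqs.~(\ref{s2}) and (\ref{AB}),
\begin{equation}
|Z_n|^2=p_{n-1}p_n-D_n,\qquad
Z_n^*+Z_{n+1}=2\left(I-\frac\omega n-iTn\right)p_n .
\label{Z}
\end{equation}
The recurrence for $\eta_n$ thus reads
$p_n(\eta_{n-1}+\eta_{n+1})=(Z_n^*+Z_{n+1})\eta_n$. In other words,
\begin{equation}
W_n\equiv p_{n-1}\eta_n-Z_n\eta_{n-1}
\qquad\text{obeys}\qquad
W_{n+1}=Z_n^*\eta_n-p_n\eta_{n-1}.
\label{W}
\end{equation}
Consider the two sequences
\begin{equation}
x_n=\im(\eta_n\eta_{n-1}^*)-J_n\rho_{n-1},\qquad y_n=|W_n|^2/p_{n-1}.
\end{equation}
The analogue of Eq.~(\ref{s2}) for $\eta_n$ states that
$\im(\eta_n\eta_{n-1}^*)-\im(\eta_{n+1}\eta_n^*)=\rho_n(J_n-J_{n+1})$, which
determines $x_n-x_{n+1}$. In $y_n-y_{n+1}$ the cross terms from the two
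expressions in Eq.~(\ref{W}) cancel. We obtain
\begin{equation}
x_n-x_{n+1}=J_n(\rho_n-\rho_{n-1}),\qquad
y_n-y_{n+1}=D_n(\rho_n-\rho_{n-1}).
\end{equation}
Hence $x_n-x_{n+1}=\lambda_n(y_n-y_{n+1})$. With $\lambda_0\equiv0$, summation
by parts yields
\begin{equation}
x_1=\sum_{n=1}^N(\lambda_n-\lambda_{n-1})y_n+x_{N+1}-\lambda_Ny_{N+1}.
\end{equation}
Here $x_{N+1}\to0$ because $\rho_n$ is bounded. The definition of $W_{N+1}$
and Eq.~(\ref{Z}) give $y_{N+1}\le4\rho_{\max}p_Np_{N+1}$, and
Eq.~(\ref{ABlow}) gives $\lambda_N\le NJ_N/(4I\omega p_N^2)$. Therefore
$\lambda_Ny_{N+1}\le\rho_{\max}NJ_N/(I\omega)\to0$ as well. Since
$x_1=\im(\eta_1-\psi_1)$, Eq.~(\ref{diff}) becomes the exact relation
\begin{equation}
S_v(\omega)=2T\,\re\chi(\omega)+\frac{\bar v}{\omega}
\sum_{n=1}^\infty(\lambda_n-\lambda_{n-1})\frac{|W_n|^2}{p_{n-1}} .
\label{sos}
\end{equation}
By Eq.~(\ref{mono}), every term of the sum is nonnegative.

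The first two terms already give Eq.~(\ref{main}). Equations (\ref{AB}) and
(\ref{ABlow}) imply $B_1=2p_1-B_2$ and $B_2\le p_2-p_3/3$, so that
\begin{equation}
B_1-2B_2\ge2p_1-3p_2+p_3
=\sum_{m\ge1}c_mb_m(1)\,\frac{m+23}{(m+2)(m+3)}\ge0 .
\end{equation}
Thus $\lambda_2\ge2\lambda_1$ and $B_1\ge4p_1/3$. Next, Eqs.~(\ref{Z}) and
(\ref{W}) give $D_1=Z_1^*W_1-W_2$ and $|Z_1|^2\le p_1$, whence
$D_1^2\le2p_1(y_1+y_2)$. Using also $J_1\ge2Tp_1$ and $A_1\ge p_1$, we find
\begin{equation}
x_1\ge\lambda_1(y_1+y_2)\ge\frac{J_1D_1}{2p_1}\ge TD_1
\ge\frac{16}{3}\,TI\omega\,p_1^2 .
\label{x1}
\end{equation}
Finally, $0<R_1\le2(I+\omega)p_1$ by Eq.~(\ref{s1}), and
$J_1=2Tp_1+J_2\le(2T+1)p_1$ because $J_2^2\le p_1p_2\le p_1^2$. Hence
\begin{equation}
\frac1{p_1}=\frac{R_1^2+J_1^2}{p_1^2}
\le4\left[(I+\omega)^2+(T+\tfrac12)^2\right].
\end{equation}
Inserting this in Eq.~(\ref{x1}) and using $\Delta=\bar vx_1/\omega$ completes
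the proof of Eq.~(\ref{main}).

The bound is an equality at $I=0$, where it reduces to the FD theorem. It also
has the correct form at high frequencies. Equation~(\ref{moments}) gives
$g'(0)=0$ and $g'''(0)=TI$, so repeated integration by parts in
Eq.~(\ref{relax}) yields $\Delta\simeq2TI\bar v/\omega^4$. The constant $1/3$
in Eq.~(\ref{main}) is thus within a factor of six of the best possible one.

It is instructive to compare Eq.~(\ref{main}) with two known lower bounds on
the noise, both of which hold for arbitrary potentials. The thermodynamic
uncertainty relation~\cite{TUR} reads $S_v(0)\ge2T\bar v/I$, whereas
Eq.~(\ref{main}) gives $S_v(0)>2T\,d\bar v/dI$. For the RSJ the latter is
stronger at every nonzero bias. Indeed, by Eqs.~(\ref{Pi}) and (\ref{dc}),
$I/\bar v$ is the average of the modified Bessel function
$\mathcal I_0[2T^{-1}\cos(\alpha/2)]$ over $\alpha=|\pi-\ell|\in[0,\pi]$ with
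weight $\cosh(I\alpha/T)$. This function decreases with $\alpha$, while for
$I>0$ the derivative $\partial_I\ln\cosh(I\alpha/T)$ increases with $\alpha$.
Hence $I/\bar v$ has a negative derivative, that is, $d\bar v/dI>\bar v/I$.
The second known bound is $S_v\ge2T|\chi|^2$, due to Hayashi and
Sasa~\cite{Hayashi} at $\omega=0$ and to Dechant~\cite{Dechant} at finite
frequency. It is complementary to Eq.~(\ref{main}), which improves on it
wherever $\re\chi\ge|\chi|^2$. For $|I|<1$ and low temperature, the gain at
$\omega=0$ is at least the exponentially large factor $1/\chi(0)$.

We now turn to the physical consequences. First, the ordinary FD theorem is not
recovered at long times, contrary to the suggestion in Ref.~\cite{CCL}, since
$\Delta(0)>0$ for any $I\ne0$. Second, the effective temperature
$S_v/(2\,\re\chi)$ exceeds $T$ at every frequency where $\re\chi>0$. This is
the temperature that a weakly coupled resonator acquires~\cite{Wulfert}, so at
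weak coupling no choice of bias or resonance frequency lets an RSJ cool a
resonator below the temperature of its shunt. Third, Eq.~(\ref{relax})
contains the Harada--Sasa sum rule~\cite{HS},
$I\bar v=\bar v^2+\int\Delta\,d\omega/2\pi$, whose integrand is now known to
be positive. Data in any finite band therefore give a lower bound on the
dissipated power, and by Eq.~(\ref{main}) data at a single frequency give an
upper bound. The same holds for a colloidal particle in a tilted sinusoidal
potential.

We next ask whether reflection symmetry of $U$ would suffice, at least at
$\omega=0$, as conjectured in Ref.~\cite{SA}. For general $U$ and $I>0$, let
$u=\int_0^\infty dt\,f_t$, so that $Lu=\bar v-F$ and $\int d\phi\,Pu=0$. The
function $w=(1+u')/2\pi$ is the periodic solution of $Fw+Tw'=\bar v/2\pi$,
which is the second marginal $w(\phi')=\int d\phi\,\Pi$ of Eq.~(\ref{Pi}). An
integration by parts gives
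\begin{equation}
\int_0^{2\pi}\frac{d\phi'}{2\pi}\,u(\phi')-u(\phi)
=\int_0^{2\pi}d\ell\,(\pi-\ell)\,w(\phi+\ell).
\end{equation}
Averaging this with $P(\phi)$ and using Eq.~(\ref{relax}), we obtain
\begin{equation}
\Delta(0)=2\bar v\,(\pi-\bar\ell),\qquad
\bar\ell\equiv\iint d\phi\,d\phi'\,P(\phi)\,w(\phi')\,\ell(\phi,\phi'),
\label{zero}
\end{equation}
which is a rewriting of Eq.~(8) of Ref.~\cite{SA}. As a check, take the RSJ
with $0<I<1$ and $T\to0$. Then $\Pi$ concentrates at a single point, where
$\ell=2\arccos I$, and both $\bar\ell$ and $T\chi(0)/\bar v$ tend to this
value. We recover the familiar shot noise of phase slips,
$S_v(0)\simeq2\pi\bar v$. It exceeds the FD value by the factor
$\pi/(2\arccos I)$, which grows without bound as $I\to1$.

Now take the even potential
\begin{equation}
U(\phi)=\sin^2\phi\,\left(1+\tfrac35\cos\phi\right)+\mu T\cos\phi,
\label{counter}
\end{equation}
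whose current-phase relation contains only $\sin\phi$, $\sin2\phi$, and
$\sin3\phi$. The first term vanishes at its two minima $0$ and $\pi$, where
the curvatures are in the ratio $4:1$. Its maxima lie at $\pm a$, with
$\cos a=(2\sqrt{13}-5)/9$, so that $0<a<\pi/2$. For $s>0$ choose
\begin{equation}
I=sT,\qquad 2e^{2\mu}=\kappa\,e^{s(\pi-2a)},\qquad\kappa=\frac{\pi}{2a},
\end{equation}
and let $T\to0$ at fixed $s$. By Laplace's method, the normalized weight
$e^{-U/T}$ concentrates at $0$ and $\pi$ in the ratio $1:2e^{2\mu}$, and the
normalized weight $e^{U/T}$ concentrates equally at $\pm a$. The function
$\ell$ is bounded, and continuous at the four resulting points. Hence $\Pi$
converges to the discrete distribution
\[
\begin{array}{c|cccc}
(\phi,\phi') & (0,a) & (\pi,-a) & (0,-a) & (\pi,a)\\ \hline
\ell & a & \pi-a & 2\pi-a & \pi+a\\
\text{relative weight} & 1 & \kappa & e^{-2s(\pi-a)} & \kappa e^{-2sa}
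\end{array}
\]
and $\bar\ell$ converges to the value computed from its marginals. As
$s\to\infty$ the last two weights vanish. Then $P$ sits at $0$ and $\pi$, and
$w$ at $a$ and $-a$, each in the ratio $1:\kappa$. Equation~(\ref{zero}) gives
\begin{equation}
\lim_{s\to\infty}\lim_{T\to0}\frac{\Delta(0)}{2\bar v}
=\frac{(\pi-a)(1-\kappa)+a\kappa(\kappa-1)}{(1+\kappa)^2}
=-a\left(\frac{\pi-2a}{\pi+2a}\right)^2<0 .
\end{equation}
If we fix a sufficiently large $s$ and then a sufficiently small $T>0$,
Eq.~(\ref{counter}) is thus a smooth symmetric potential with
$S_v(0)<2T\,d\bar v/dI$. This disproves conjecture (i) of Ref.~\cite{SA}.
Physically, each phase slip now takes two activated steps in succession, which
lowers the shot noise. The response stays large because the slower step is the
one more sensitive to the bias.

Finally, we consider arrays. In a series chain of RSJs fed by an ideal current
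source, the phases obey independent equations of the form (\ref{model}). Both
the spectra and the generalized resistances add. At a common temperature the
excess of the chain is therefore at least the sum of the bounds (\ref{main}),
each converted to physical units, for arbitrary critical currents and shunt
resistances. Any junction in the chain may be replaced by a parallel group of
junctions with negligible loop inductance, since such a group acts as one RSJ
with a flux-dependent critical current. Our proof relies on the scalar
recurrence (\ref{rec}), and does not cover finite capacitance, general
two-dimensional arrays, or the quantum regime. Whether the excess noise remains
positive at all frequencies in those systems is left open.

\begin{thebibliography}{99}
\bibitem{note} At $\omega=0$, Eq.~(\ref{crec}) becomes
$c_{m-1}=4(T^2m^2+I^2)c_m$. The expansion of $p_n$ then reduces to the
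classical power series for the product of modified Bessel functions
$\mathcal I_{n+iI/T}(1/T)\,\mathcal I_{n-iI/T}(1/T)$.
\end{thebibliography}

\end{document}
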